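# Amplitude equations of every order and localised breathers at wave bifurcations in reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

## Abstract

At a wave bifurcation, a homogeneous state of a reaction-diffusion system loses stability to a mode with non-zero wavenumber and frequency. Explicit normal-form coefficients are available up to order five for spatially periodic solutions. Here a single recursion is shown to give the coefficients of every order, both for that normal form and for a second one that governs small time-periodic solutions on the whole line. Three components suffice to realise arbitrary values of these coefficients.

The equations are used to decide when spatially localised, time-periodic *breathers* bifurcate. Let $a$ and $b$ be the real parts of the cubic self- and cross-coupling coefficients, and suppose that $a$ and the group velocity are non-zero. If $|b|<|a|$, there are no small breathers. If $b/a<-1$, there are always breathers, and they decay like $|x|^{-1/2}$. If $b/a>1$, generic smooth kinetics have exponentially localised breathers arbitrarily close to the bifurcation. Contrary to a recent conjecture, no pinning region of small stationary breathers opens at the standing-wave Bautin point. An explicit three-component system illustrates the three regimes.

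## 1 Introduction

Diffusion can destabilise a homogeneous state through a real eigenvalue, which gives Turing patterns, or through a complex pair, which gives a wave bifurcation. The second mechanism needs at least three components [12]. On a periodic domain it is a Hopf bifurcation with $O(2)$ symmetry, and two cubic coefficients determine the criticality and stability of the resulting travelling and standing waves [6].

Villar-Sepúlveda and Champneys [11] recently gave formulae for this normal form, up to order five, for any $n$-component reaction-diffusion system. These formulae locate the Bautin points at which either wave changes criticality. Cubic formulae for a class of conservative systems appear in [9].

These results concern solutions with a prescribed spatial period. A stated motivation of [11], however, is localisation: its authors conjecture that snaking branches of breathers arise from a pinning region near the Bautin point. Knobloch, Modai, Uecker and Yochelis [7] have computed localised standing waves in a three-component model. They relate them to coupled Ginzburg–Landau equations, which, as they point out, are asymptotic only when the group velocity is small.

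The aim of the present paper is to extend the theorem of [11] from order five to every order, and from spatially periodic waves to all small solutions on the line with a temporal frequency near the critical one. We show that there are no universal relations among the coefficients. Our principal result is that the two cubic coefficients also decide whether breathers bifurcate. To our knowledge, no such criterion was previously available at a fixed non-zero group velocity.

Several of the tools are established. The recursion follows Elphick *et al* [3] and Ipsen, Hynne and Sørensen [5]. Reduction to a four-dimensional reversible equation in $x$ is due to Iooss and Mielke [4]. They used it for Navier–Stokes flows to find quasi-periodic waves and defects joining two travelling waves; see also [2]. We give a direct version of the fixed-point construction in [10], because we need an estimate for perturbed kinetics. The use of flat perturbations to create connecting orbits goes back to Broer and Vegter [1]; see [8] for reversible systems. The new results are Theorem 1(c) and Theorem 2.

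Section 2 introduces the amplitude equations and states the results. Section 3 derives and justifies the equations. Section 4 treats breathers, with the longest argument deferred to Appendix A. Section 5 gives examples, and Section 6 lists what remains open.

## 2 The wave bifurcation normal form

Consider
$$\partial_tu=f(u,\varepsilon)+D(\varepsilon)\,\partial_{xx}u,\qquad x\in\mathbb R,\quad u\in\mathbb R^n,\quad n\ge3. \tag{1}$$
Here $f$ and $D$ are smooth, $D$ is positive definite, $\varepsilon=(\varepsilon_1,\dots)$ is a finite vector of parameters, and $f(0,\varepsilon)=0$. Put
$$J=\partial_uf(0,\varepsilon),\qquad F(u)=f(u,\varepsilon)-Ju,\qquad M(\lambda,\mu)=\lambda I-J-\mu^2D .$$
We make two assumptions.

**(H1)** There are $\hat k,\hat\omega>0$ such that, for $\varepsilon=0$, $k\in\mathbb R$ and $\ell\in\mathbb Z$, the matrix $M(i\ell\hat\omega,ik)$ is singular exactly when $|k|=\hat k$ and $|\ell|=1$. The eigenvalue $i\hat\omega$ of $J-\hat k^2D$ is simple. Its continuation $\lambda(k,\varepsilon)$ satisfies $\operatorname{Re}\lambda_k=0$, $\operatorname{Re}\lambda_{kk}<0$ and $\operatorname{Re}\lambda_{\varepsilon_1}>0$ at $(\hat k,0)$.

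**(H2)** The group velocity $c=\operatorname{Im}\lambda_k(\hat k,0)$ is non-zero.

By (H2), the equation $\lambda(-i\nu,\varepsilon)=i\omega$ has a unique root $\nu(\varepsilon,\omega)$ near $i\hat k$. We call
$$\mathcal N=\{(\varepsilon,\omega):\operatorname{Re}\nu=0\}$$
the *neutral set*. It is a smooth hypersurface. For a single parameter, it contains $(0,\hat\omega)$, two frequencies for each small $\varepsilon>0$, and none for $\varepsilon<0$.

We seek $u$ as a real power series in two complex amplitudes $Y=(A,B)$ and their conjugates,
$$u=W(Y)=(A+B)\phi+c.c.+O(|Y|^2),$$
where $\phi$ is the critical eigenvector. Write $p=|A|^2$, $q=|B|^2$ and $r=p+q$. The amplitudes are to satisfy
$$\partial_tA=C(p,q)A,\quad \partial_tB=C(q,p)B,\qquad \partial_xA=\Gamma(p,q)A,\quad \partial_xB=-\Gamma(q,p)B, \tag{2}$$
with $C=\sum C_{jh}p^jq^h$ and $\Gamma=\sum\Gamma_{jh}p^jq^h$. There are two problems.

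- In the *temporal problem*, $\Gamma\equiv i\hat k$ and $C_{00}=\lambda(\hat k,\varepsilon)$, and we solve for $C$.
- In the *spatial problem*, $C\equiv i\omega$ and $\Gamma_{00}=\nu$, and we solve for $\Gamma$.

The temporal problem is the one in [11], whose amplitudes are our $Ae^{-i\hat kx}$ and $\bar Be^{-i\hat kx}$. The coefficients $C_1^{[3,0]},C_1^{[1,2]},C_1^{[5,0]},C_1^{[3,2]},C_1^{[1,4]}$ of that paper are $C_{10},C_{01},C_{20},C_{11},C_{02}$. At $\varepsilon=0$ we set
$$a=\operatorname{Re}C_{10},\qquad b=\operatorname{Re}C_{01}.$$
Travelling waves change criticality at $a=0$, and standing waves at $a+b=0$.

### 2.1 The dynamics of the normal form

We shall find that $\Gamma_{10}=-C_{10}/c$ and $\Gamma_{01}=-C_{01}/c$ at the bifurcation point. Suppose that $a\ne0$, and define
$$\gamma=-2\operatorname{Re}\Gamma_{10},\qquad \xi=\gamma x,\qquad G=\frac{2}{\gamma}\operatorname{Re}\Gamma=m-p-\beta q+O(r^2). \tag{3}$$
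Then $m=0$ exactly on $\mathcal N$. At the bifurcation point,
$$\gamma=2a/c,\qquad \beta=b/a,\qquad \partial_{\varepsilon_1}m=-\operatorname{Re}\lambda_{\varepsilon_1}/a .$$

With a dot for $d/d\xi$, the cubic spatial equations give
$$\dot p=p(m-p-\beta q),\qquad \dot q=-q(m-q-\beta p),$$
which conserve $pq\,|m-r|^{\beta-1}$.

For $m\neq0$, the origin is a saddle whose separatrices are the axes, so no orbit is homoclinic to it. Two things can nevertheless happen.

- If $m=0$ and $\beta<-1$, the level curves are loops through the origin.
- If $m>0$ and $\beta>1$, the origin and the travelling waves $(m,0)$ and $(0,m)$ form a heteroclinic triangle. The axes stay invariant at every order, but the exact unstable manifold may leave its axis and follow the triangle back to the origin.

### 2.2 The main result

**Theorem 1.** *Assume* (H1) *and* (H2).

(a) *The recursion* (7)–(8) *below determines the coefficients of every order in both problems.*

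(b) *Fix $N\ge2$, and truncate the spatial problem at degree $2N$. For $(\varepsilon,\omega)$ near $(0,\hat\omega)$, the small $2\pi/\omega$-periodic solutions of* (1) *on the line correspond one-to-one to the small bounded orbits of*
$$A'=\Gamma(p,q)A+R_1(Y),\qquad B'=-\Gamma(q,p)B+R_2(Y), \tag{4}$$
*and $u(x,t)=W(e^{i\omega t}Y(x))+O(r^N)$. The remainder $R$ is Lipschitz in $Y$, continuous in the parameters, and $O(r^N)$. The system is invariant under $Y\mapsto e^{i\theta}Y$ and under $(x,A,B)\mapsto(-x,B,A)$. On $\mathcal N$, the parameter neighbourhood can be taken independent of $N$.*

(c) *Fix $J$ and $D$, and prescribe complex numbers $C_{jh}$ for $1\le j+h\le N$. There are polynomial kinetics with Jacobian $J$ that have these coefficients at the bifurcation point. The same holds for the $\Gamma_{jh}$.*

A *breather* is a non-zero $2\pi/\omega$-periodic solution of (1) that tends to zero as $|x|\to\infty$, uniformly in $t$. A *standing wave* is a non-zero solution that is periodic in $x$ and $t$ and even about some point.

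Let $\mathcal F$ be the Fréchet space of smooth maps $g(u,\varepsilon)$, on a fixed closed ball about the origin, that vanish with all their derivatives on $\{u=0\}$. Adding $g\in\mathcal F$ to $f$ changes none of the coefficients above.

**Theorem 2.** *Assume* (H1), (H2) *and $a\ne0$. There is $\delta>0$ such that the following hold for $|\varepsilon|+|\omega-\hat\omega|<\delta$, where "small" means $\sup|u|<\delta$.*

(i) *If $|b|<|a|$, there is no small breather.*

(ii) *If $b/a<1$ and $(\varepsilon,\omega)\notin\mathcal N$, there is no small breather, and no small front joining $u=0$ to a standing wave.*

(iii) *Let $(\varepsilon,\omega)\in\mathcal N$, and let $G_jp^j$ be the first non-zero term of $G(p,p)$, assumed to exist.*

- *If $G_j<0$, there is no breather below some positive amplitude.*
- *If $G_j>0$, there is a two-parameter family of breathers, distinct modulo translations, which includes even ones of arbitrarily small amplitude. They satisfy $r\asymp1/|x|$ as $|x|\to\infty$.*

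*In particular, if $b/a<-1$, such breathers exist at every point of $\mathcal N$, and $|\gamma x|\,r\to1$.*

(iv) *If $b/a>1$, then for a residual set of $g\in\mathcal F$, the system with kinetics $f+g$ has a sequence of even, exponentially localised breathers of frequency $\hat\omega$. Along it, $\varepsilon$ and the amplitude tend to zero, and $a\varepsilon_1<0$.*

Thus, for $a\neq0$ and $|a|\ne|b|$, breathers bifurcate in a generic system if and only if $|b|>|a|$. The three cases match the sectors of the classical diagram [6, 11].

| Ratio | Periodic waves | Small breathers |
|---|---|---|
| $b/a<-1$ | opposite criticality | algebraically decaying, exactly on $\mathcal N$ |
| $-1<b/a<1$ | standing waves stable if $a<0$ | none |
| $b/a>1$ | travelling waves stable if $a<0$ | exponentially decaying, generically |

**Remark 1.** At the standing-wave Bautin point, $b/a=-1$. Part (ii) applies on a full parameter neighbourhood, so small breathers are confined to the hypersurface $\mathcal N$. There is therefore no pinning region of such solutions, and there are none where $u=0$ is linearly stable. At the Bautin point itself $G_1=0$, and the quintic coefficient $G_2$, when non-zero, decides whether breathers exist.

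## 3 Computation of normal form coefficients

Below, $\cdot$ is the bilinear dot product, and $\lesssim$ and $\asymp$ denote bounds up to positive constants.

### 3.1 First order

Let $\phi$ and $\psi$ be right and left null vectors of $M(C_{00},\Gamma_{00})$, chosen smoothly in the parameters, with $|\phi|=1$. At the bifurcation point, differentiation of the eigenvalue equation gives $ic\,\psi\cdot\phi=-2\hat k\,\psi\cdot D\phi$, and both sides are non-zero. We may therefore normalise so that
$$-2\Gamma_{00}\,\psi\cdot D\phi=1,\qquad\text{whence}\quad \psi\cdot\phi=-1/c\ \text{ at the bifurcation point.} \tag{5}$$

Since $D$ is positive definite,
$$\|M(i\ell\omega,\mu)^{-1}\|\lesssim(|\ell|+|\mu|^2)^{-1}$$
when $\operatorname{Re}\mu$ is bounded and $|\ell|+|\mu|^2$ is large. By (H1) and (H2), we can then fix a small $\eta>0$ and a parameter neighbourhood with the following property. In the strip $|\operatorname{Re}\mu|\le3\eta$, the only zeros of $\det M(i\ell\omega,\mu)$ are the simple zeros $\pm\nu$ for $\ell=1$ and $\pm\bar\nu$ for $\ell=-1$.

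When working at degree $2N$, we also require $|\operatorname{Re}\nu|\le\eta/4N$. This is automatic on $\mathcal N$.

### 3.2 Higher orders

Let $\mathcal T$ and $\mathcal X$ be the commuting derivations that represent $\partial_t$ and $\partial_x$ through (2). Equation (1) becomes
$$\mathcal TW=f(W)+D\mathcal X^2W. \tag{6}$$
Write $W=\sum W_\alpha Y^\alpha$, with $Y^\alpha=A^{\alpha_1}\bar A^{\alpha_2}B^{\alpha_3}\bar B^{\alpha_4}$. The linear parts of $\mathcal T$ and $\mathcal X$ multiply $Y^\alpha$ by
$$\lambda_\alpha=(\alpha_1+\alpha_3)C_{00}+(\alpha_2+\alpha_4)\bar C_{00},\qquad \nu_\alpha=(\alpha_1-\alpha_3)\Gamma_{00}+(\alpha_2-\alpha_4)\bar\Gamma_{00}.$$
By (H1), $M(\lambda_\alpha,\nu_\alpha)$ is singular at the bifurcation point only for the *resonant* monomials: $Ap^jq^h$, $Bp^jq^h$ and their conjugates.

Let the subscript $<$ mean that only terms of degree less than $|\alpha|$ are kept, in $W$ and in the right-hand sides of (2). Let $Q_\alpha$ be the coefficient of $Y^\alpha$ in
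$$f(W_<)+D\mathcal X_<^2W_<-\mathcal T_<W_< .$$
For a non-resonant monomial, (6) gives
$$M(\lambda_\alpha,\nu_\alpha)W_\alpha=Q_\alpha. \tag{7}$$
For $Y^\alpha=Ap^jq^h$, the new terms of $\mathcal T$ and $\mathcal X$ also act on the linear part of $W$. We obtain
$$M(\lambda_\alpha,\nu_\alpha)W_\alpha+C_{jh}\phi-(\Gamma_{00}+\nu_\alpha)\Gamma_{jh}D\phi=Q_\alpha,\qquad \bar\phi\cdot W_\alpha=0, \tag{8}$$
where the last condition is the normalisation used in [11].

In each problem, one of $C_{jh}$ and $\Gamma_{jh}$ is zero and the other is unknown. By (5), the bordered system (8) is invertible at the bifurcation point, where
$$C_{jh}=-c\,\psi\cdot Q_\alpha\quad\text{(temporal)},\qquad \Gamma_{jh}=\psi\cdot Q_\alpha\quad\text{(spatial)}. \tag{9}$$
The remaining resonant equations follow by conjugation and by exchanging $A$ with $B$, both of which preserve (6).

Invertibility persists for nearby parameters, and the coefficients depend smoothly on them. In the spatial problem, the condition $|\operatorname{Re}\nu|\le\eta/4N$ suffices. Indeed, it keeps every $\nu_\alpha$ in the strip, and it gives $|\nu_\alpha-\nu|\le\eta$ in (8). This proves Theorem 1(a).

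At degrees two and three, $\mathcal T_<$ and $\mathcal X_<$ are linear and do not contribute to $Q_\alpha$. At the bifurcation point the two problems therefore have the same $Q_\alpha$ at these degrees, and (9) gives
$$\Gamma_{10}=-C_{10}/c,\qquad \Gamma_{01}=-C_{01}/c .$$

### 3.3 Validity on the line

Set $\tau=\omega t$ and $H=H^1(\mathbb R/2\pi\mathbb Z;\mathbb R^n)$, and let $u_\ell$ denote Fourier coefficients in $\tau$. For solutions of (1), interior parabolic estimates make smallness and decay of $u(x,\cdot)$ in $H$ equivalent to those in the supremum norm. The equation is
$$\mathcal Lu=F(u),\qquad (\mathcal Lu)_\ell=M(i\ell\omega,\partial_x)u_\ell .$$
Let $\mathcal C_\eta$ be the space of continuous $H$-valued functions with $\|u\|_\eta=\sup_x e^{-\eta|x|}\|u(x)\|_H<\infty$.

**The linear problem.** Define $\hat K_\ell(\mu)=M(i\ell\omega,\mu)^{-1}$ for $|\ell|\ne1$, and
$$\hat K_1(\mu)=M(i\omega,\mu)^{-1}-\frac{2\nu\,\phi\psi^{\mathsf T}}{\mu^2-\nu^2},$$
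with the conjugate definition for $\ell=-1$. By (5), the poles cancel. These symbols are holomorphic in the strip and $O((1+|\mu|^2)^{-1})$, uniformly in $\ell$. Shifting the contour shows that they define a convolution kernel with $\|K(x)\|_{H\to H}\lesssim e^{-2\eta|x|}$.

Put
$$\Lambda=\operatorname{diag}(\nu,-\nu),\qquad \Phi Z=(Z_1+Z_2)e^{i\tau}\phi+c.c.,\qquad \Psi E=(\psi\cdot E_1,\,-\psi\cdot E_1).$$
For $u,E\in\mathcal C_\eta$, the equation $\mathcal Lu=E$ is equivalent to
$$u=\Phi Z+K*E,\qquad Z'=\Lambda Z+\Psi E. \tag{10}$$
To check this, note that $M(i\omega,\mu)\hat K_1(\mu)=I+2\nu D\phi\psi^{\mathsf T}$, while
$$M(i\omega,\partial_x)(Z_1+Z_2)\phi=-2\nu D\phi\,(\psi\cdot E_1).$$
So (10) solves the equation. The homogeneous solutions in $\mathcal C_\eta$ are exactly $\Phi e^{\Lambda x}Z_0$, so every solution has this form. Since $\psi^{\mathsf T}D\hat K_1=0$, the coordinates are recovered as
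$$Z[u]=\big(-\psi\cdot D(u_1'+\nu u_1),\ \psi\cdot D(u_1'-\nu u_1)\big).$$

**The reduction.** For use in Appendix A, we allow an additional nonlinearity $g(u)=O(|u|^2)$ with $L=\|g\|_{C^2}$ small. Theorem 1 concerns $g=0$.

Multiply $F$ and $g$ by a cut-off in $\|u\|_H$, equal to one near zero, to obtain $\tilde F$ and $\tilde g$ with small global Lipschitz constants. The operator
$$\mathcal KE=\Phi\int_0^xe^{\Lambda(x-x')}\Psi E(x')\,dx'+K*E$$
is bounded on $\mathcal C_\eta$. Hence
$$u=\Phi e^{\Lambda x}Z_0+\mathcal K(\tilde F+\tilde g)(u)$$
has a unique solution, by contraction. Write $u(0)=\mathcal H(Z_0)$. The map $\mathcal H$ is Lipschitz, vanishes at zero, and depends continuously on the parameters.

By uniqueness, $u(x)=\mathcal H(Z(x))$ for all $x$, and the construction respects time shifts and reflection. Small solutions therefore correspond to small orbits of
$$Z'=\Lambda Z+\Psi(F+g)(\mathcal H(Z)). \tag{11}$$
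Here $u$ decays if and only if $Z$ does, because $u_1$ and $u_1''$ control $u_1'$. The contraction also shows that, for $v\in\mathcal C_\eta$,
$$\mathcal Lv=(\tilde F+\tilde g)(v)+E\quad\Longrightarrow\quad\|v(0)-\mathcal H(Z[v](0))\|_H\lesssim\|E\|_\eta. \tag{12}$$

**Comparison with the series.** Let $X$ be the spatial vector field in (2), and truncate $X$ and $W$ at degree $2N$. Cut off the nonlinear part of $X$ outside a small ball. Its orbit $\tilde Y(x)$ through $Y$ then satisfies $|\tilde Y(x)|\le|Y|e^{\eta|x|/2N}$. Put $v(x,\tau)=W(e^{i\tau}\tilde Y(x))$.

We have $\|\mathcal Lv-\tilde F(v)\|_H\lesssim|\tilde Y(x)|^{2N}$. This follows from (6) where $\tilde Y$ is small, and from the degree of $W$ elsewhere.

The map $T(Y)=Z[v](0)$ is a polynomial near zero, respects both symmetries, and equals $Y+O(|Y|^2)$. By (12),
$$\|\mathcal H(T(Y))-v(0)\|_H\lesssim r^N+\|\tilde g(v)\|_\eta .$$
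Applying (10) to $v$ gives
$$T'(Y)X(Y)=\Lambda T(Y)+\Psi F(v(0))+O(r^N).$$
Now substitute $Z=T(Y)$ in (11) and subtract. On a ball of radius $O(|Y|)$, the map $F+g$ has Lipschitz constant $O(|Y|+L)$. We obtain (4), with
$$R(Y)=\Psi g(v(0))+O\big(r^N+(|Y|+L)\|\tilde g(v)\|_\eta\big). \tag{13}$$
On that ball, the nonlinear part of (4) also has Lipschitz constant $O(|Y|+L)$. Taking $g=0$ proves Theorem 1(b).

### 3.4 Realisation

We work at the bifurcation point. The vectors $\phi$ and $\bar\phi$ are independent, so there is a real-linear map $z:\mathbb R^n\to\mathbb C$ with $z(A\phi+\bar A\bar\phi)=A$. As $n\ge3$, there is also a non-zero real linear form $z_0$ that vanishes on $\operatorname{Re}\phi$ and $\operatorname{Im}\phi$.

Start with $F(u)=|z(u)|^2e$, where $e\in\mathbb R^n$, and write $\Sigma=A\bar B+\bar AB$. By (7),
$$|z(W)|^2=r+\Sigma+O(|Y|^3),$$
$$z_0(W)=z_0(-J^{-1}e)\,r+z_0\big((4\hat k^2D-J)^{-1}e\big)\,\Sigma+O(|Y|^3).$$
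The two matrices here differ by $-4\hat k^2J^{-1}D(4\hat k^2D-J)^{-1}$, which is invertible. We can therefore choose $e$ so that the two coefficients in $z_0(W)$ differ. Suitable linear combinations $\Pi_1,\Pi_2$ of $z_0$ and $|z|^2$ then satisfy
$$\Pi_1(W)=r+O(|Y|^3),\qquad \Pi_2(W)=\Sigma+O(|Y|^3).$$

For $d\ge1$, $0\le j\le d$ and $\zeta\in\mathbb C$, add $\zeta\,\Pi_1^{d-j}\Pi_2^j\,z\,\phi+c.c.$ to $F$. Evaluated on $W$, this term has order $2d+1$, so it leaves all lower orders of the recursion unchanged. By (9), and by extracting the resonant part of $r^{d-j}\Sigma^j(A+B)$, it changes the degree-$d$ part of $C$ by
$$\zeta\binom{j}{\lfloor j/2\rfloor}(p+q)^{d-j}\,p^{\lfloor j/2\rfloor}q^{\lceil j/2\rceil}.$$
It changes the degree-$d$ part of $\Gamma$ by $-1/c$ times this.

These $d+1$ polynomials vanish to different orders on $p+q=0$. They therefore form a basis of the homogeneous polynomials of degree $d$. Induction on $d$ proves Theorem 1(c). ∎

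## 4 Existence and non-existence of breathers

We now prove parts (i)–(iii) of Theorem 2. By (3) and (4),
$$\dot p=pG(p,q)+O(\sqrt p\,r^N),\qquad \dot q=-qG(q,p)+O(\sqrt q\,r^N). \tag{14}$$

### 4.1 Off the neutral set

Fix an integer $\kappa\ge2$ with $\kappa+\beta\ge1$ throughout the parameter neighbourhood, and take $N\ge\kappa+2$. In the cusp $\mathcal Q=\{q\le p^\kappa\}$,
$$\dot p=p\,\big(m-p+O(p^2)\big). \tag{15}$$
On its boundary $q=p^\kappa$,
$$\frac{d}{d\xi}\log\frac q{p^\kappa}=-(\kappa+1)m+(\kappa+\beta)p+O(p^2). \tag{16}$$
The error constants are uniform in the parameters.

For $m\ne0$, the origin is hyperbolic. Consider a non-zero orbit that tends to it at one end. After a reflection if necessary, that end is $\xi\to-\infty$ when $m>0$ and $\xi\to+\infty$ when $m<0$.

On this tail the orbit is tangent to the $A$-plane, so $r$ is monotone and $r\le2p$. Integrating the $B$-equation from infinity gives $|B|\lesssim|m|^{-1}r^N$. Hence the tail lies in $\mathcal Q$.

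If $m<0$, then (16) is positive, so $\mathcal Q$ is invariant as $\xi$ decreases. By (15), $p$ then grows until the orbit leaves the neighbourhood. So no small non-zero solution decays at even one end.

If $m>0$ and $\beta<1$, choose $\vartheta>0$ with $(\kappa+\beta)(1+\vartheta)<\kappa+1$. By (15) and (16), the set
$$\mathcal Q\cap\{p\le(1+\vartheta)m\}$$
is forward invariant for small $m$. Within it, $\dot p>0$ for $0<p\le m/2$, so the orbit cannot return to zero. Nor can it approach a standing wave, whose orbit contains a point with $A=B\ne0$. This proves (ii).

### 4.2 On the neutral set

Let $m=0$, take $N\ge j+3$, and put $y=(p-q)/r$. The polynomial $pG(p,q)-qG(q,p)$ is divisible by $p-q$, and $G(p,q)+G(q,p)$ is even in $p-q$. Thus (14) becomes
$$\dot r=-yr^2\big(1+O(r)\big)+O(r^N), \tag{17}$$
$$\dot y=(1-y^2)\big(G(\tfrac r2,\tfrac r2)+O(y^2r^2)\big)+O(r^{N-1}). \tag{18}$$

Let $\sigma=\operatorname{sign}G_j$ and $V=y\,e^{-\sigma\Theta r}$, where $\Theta$ is a large constant. Then
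$$\sigma\dot V=e^{-\sigma\Theta r}(\sigma\dot y-\Theta y\dot r).$$
By (17), the term $-\Theta y\dot r$ absorbs the error $O(y^2r^2)$ in (18). Hence, for small $r$,
$$\sigma\dot V\gtrsim r^j\qquad\text{whenever }|V|\le\tfrac14. \tag{19}$$

**The case $G_j<0$.** Suppose that a sufficiently small breather exists. By (19), $V$ is not identically zero.

If $V<0$ somewhere, then $V$ stays below a negative constant thereafter. Since $r\to0$, equation (17) gives $\dot r>0$ for all large $\xi$, which is a contradiction. If $V>0$ somewhere, the same argument applies as $\xi\to-\infty$.

When $|b|<|a|$, we have $G_1=-(1+\beta)<0$, and these estimates are uniform in the parameters. Together with (ii), this proves (i).

**The case $G_j>0$.** Start from any point with $|A|=|B|$ and $r=r_0$ small. By (19), $V>0$ for $\xi>0$.

While $V\le r_0$, we have $\dot r\lesssim r^N\lesssim r^2\dot V$, so $r\le2r_0$. There are now two possibilities.

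- If $V$ never reaches $r_0$, then $\int_0^\infty r^j\,d\xi<\infty$ by (19). Since $\dot r$ is bounded, $r\to0$.
- If $V$ reaches $r_0$, it stays above that value. Then (17) gives $\dot r\le-r_0r^2/4$, and again $r\to0$.

In both cases $y$ is bounded below by a positive constant for $\xi\ge1$. Therefore
$$\frac{d}{d\xi}\frac1r=y\big(1+O(r)\big)+O(r^2)$$
gives $r\asymp1/\xi$. Reflection gives the same conclusion as $\xi\to-\infty$, so the orbit is a breather.

Each of these orbits crosses $y=0$ exactly once. The values of $r_0$ and $\arg(B/A)$ at the crossing therefore label them modulo translations in $x$ and $t$. Those with $A=B$ are even.

Finally, if $\beta<-1$, then (18) gives
$$\frac{d}{d\xi}(1-y)\le-\tfrac12|1+\beta|\,r\,(1-y)+O(r^2)\qquad(\xi>0).$$
Since $\int r=\infty$ and $\int r^2<\infty$, it follows that $y\to1$, and hence $\xi r\to1$. This proves (iii). Part (iv) is proved in Appendix A. ∎

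## 5 Examples

### 5.1 A three-component system with diagonal diffusion

Take $D=\operatorname{diag}(1,1,2)$ and
$$J=\begin{pmatrix}0&1&0\\-34&13&1\\470&-163&-14\end{pmatrix}+\varepsilon I,\qquad F(u)=\begin{pmatrix}0\\0\\u^2_{(1)}-\alpha u_{(1)}^3\end{pmatrix},$$
where $u_{(1)}$ is the first component. At $\varepsilon=0$, with $s=k^2$, the characteristic polynomial is
$$\Delta(\lambda,s)=\lambda^3+(1+4s)\lambda^2+(15-11s+5s^2)\lambda+(6+49s-12s^2+2s^3).$$
Its coefficients are positive for $s\ge0$, and its Hurwitz determinant is $9(s-1)^2(2s+1)$. Also, $\Delta(\lambda,1)=(\lambda+5)(\lambda^2+9)$. So (H1) and (H2) hold, with $\hat k=1$, $\hat\omega=3$ and $c=-1/3$.

The $(1,3)$ entry of $M(\lambda,ik)^{-1}$ is $1/\Delta$. Scale $\phi$ to have first component one, which multiplies $a$ and $b$ by a common positive factor. The recursion gives
$$C_{10}=\frac{1}{\Delta_\lambda}\Big(-3\alpha+\frac4{\Delta(0,0)}+\frac2{\Delta(6i,4)}\Big),$$
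$$C_{01}=\frac1{\Delta_\lambda}\Big(-6\alpha+\frac4{\Delta(0,0)}+\frac4{\Delta(0,4)}+\frac4{\Delta(6i,0)}\Big).$$
Here $\Delta_\lambda=\partial_\lambda\Delta(3i,1)=-18+30i$, and
$$\Delta(0,0)=6,\quad \Delta(0,4)=138,\quad \Delta(6i,0)=-30-126i,\quad \Delta(6i,4)=-474+90i.$$
Hence
$$204\,a=9\alpha-\Big(2-\frac{27}{3233}\Big),\qquad 204\,b=18\alpha-\Big(2+\frac2{23}-\frac{40}{233}\Big).$$
Both brackets lie between $1.9$ and $2$, and all three regimes occur.

- For $\alpha=1/10$, we have $|b|<|a|$, and there are no small breathers.
- For $\alpha=1/5$, we have $b/a<-1$. Algebraically decaying breathers exist at $\varepsilon=0$, and at two frequencies for each small $\varepsilon>0$.
- For $\alpha=1$, we have $b>a>0$. After a generic flat perturbation, there are exponentially localised breathers on a linearly stable background.

The standing-wave Bautin point lies between the first two values.

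### 5.2 Models of excitable media

In the second excitable-media example of [11], travelling waves are supercritical and standing waves are subcritical, so $b/a<-1$. Wherever (H1) and (H2) hold on that curve, Theorem 2(iii) gives algebraically decaying breathers.

For the Purwins model, the coefficients reported in [7] give $b/a\approx11.4$, with a non-zero group velocity. The localised standing waves computed there thus occur in the regime of part (iv). That part is a generic statement, so it does not prove their existence in this particular model.

## 6 Discussion

We have extended the amplitude equations for wave bifurcations to every order, and from periodic domains to the line. The cubic coefficients that select between travelling and standing waves also determine whether breathers bifurcate.

The outcome differs from the Turing case because the group velocity makes each envelope equation first order in $x$. A decaying tail then carries a single travelling wave, and localisation requires one wave to hand over to the other. Near the standing-wave Bautin point, this can happen only on the neutral set.

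Our negative answer to the conjecture in [11] concerns small, non-drifting solutions with frequency near $\hat\omega$, at non-zero group velocity. It does not exclude snaking at finite amplitude, as computed in [7]. The boundary cases $a=0$, $a=b$ and $c=0$ are not covered, and we make no claim about the stability of the breathers. It also remains open whether part (iv) holds for given analytic kinetics, which would require information beyond all orders of the normal form.

## Appendix A. Exponentially localised breathers

We prove Theorem 2(iv). Set $\omega=\hat\omega$, vary only $\varepsilon_1$, and use $m>0$ as the parameter, so that $a\varepsilon_1<0$.

For $h\in\mathbb N$, let $\mathcal O_h$ be the set of $g\in\mathcal F$ for which there is an even, exponentially localised breather at such a parameter value, with $|\varepsilon|+\sup|u|<1/h$. By Baire's theorem, it suffices to show that each $\mathcal O_h$ has dense interior. Any element of $\mathcal F$ can be absorbed into $f$, so we need only find interior points arbitrarily close to $0$.

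The plan is to push the unstable manifold off the $A$-plane by a controlled amount, and then follow it to the set $A=B$.

**The perturbation.** Fix an integer $s\ge8$ and take $N=s+1$. Choose $0<\vartheta<1/6$ with $(1+\beta)(1-\tfrac32\vartheta)>2$ for all small $m$. Write $\Xi=\Gamma/\gamma$, so that $2\operatorname{Re}\Xi=G$ and $\operatorname{Im}\Xi(0,0)$ is bounded away from zero.

For $\tfrac12\le p/m\le1-\vartheta$, define $w_*(p)$ by
$$pG(p,0)\,\partial_pw_*=-\big(\Xi(p,0)+\Xi(0,p)\big)w_*,\qquad w_*\big((1-\vartheta)m\big)=1 .$$
On this interval $pG(p,0)\asymp m^2$, and the real part of the bracket is $O(m)$. So $|w_*|\asymp1$. Moreover, $m\log w_*$ is smooth in $(p/m,m)$ up to $m=0$, so derivatives of $w_*$ of order $j$ in $(p,m)$ are $O(m^{-2j})$.

Let $\chi\ge0$ be a non-zero smooth function supported in $(1-3\vartheta,1-2\vartheta)$, and put $\rho(p)=\chi(p/m)w_*(p)$.

With $z$ defined as in Section 3.4, the map $A\mapsto z(W(A,0))$ is a local diffeomorphism. Composing its inverse with $z$ gives a smooth map $\tilde z$ with $\tilde z(W(A,0))=A$. Choose $e\in\mathbb C^n$, smoothly in $m$, with $\psi\cdot e=-\gamma$. Define
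$$g_*(u,m)=m^s\rho(|\tilde z(u)|^2)\,\tilde z(u)\,e+c.c.,$$
multiplied by a fixed cut-off in $u$. For each $m$, this vanishes near $u=0$. Its derivatives of order $j$ are $O(m^{s-2j})$.

We consider $g=g_*+g_1$, where $g_1\in\mathcal F$ and $\|g_1(\cdot,m)\|_{C^2}\le m^{s+1}$. Then $L\lesssim m^4$. All estimates below are uniform in $g_1$.

For small $A$,
$$g_*\big(W(e^{i\tau}A,0)\big)=m^s\rho(p)Ae^{i\tau}e+c.c.$$
Restoring $B$ changes this by $O(L|B|)$ in $H$. Along the truncated orbit $\tilde Y$ of Section 3.3, $|B|$ grows at most like $e^{\eta|x|}$. Where $\tilde Y$ is not small, $\|\tilde g(v)\|_H\lesssim|\tilde Y|^{2N}$. Thus, for $r\lesssim m$,
$$\|\tilde g(v)\|_\eta\lesssim m^{s+1/2}+m^4|B|.$$
By (13), the exact reduced equations are
$$\begin{aligned}\dot A&=\Xi(p,q)A+O(m^{s+1/2}+m^4|B|),\\ \dot B&=-\Xi(q,p)B+m^s\rho(p)A+O(m^{s+1}+m^4|B|).\end{aligned} \tag{A.1}$$

**Leaving the origin.** The eigenvalues at the origin have real parts $\pm m/2$. On $|Y|\le m^2$, the nonlinearity has Lipschitz constant $O(m^2)$. The local unstable manifold is therefore a Lipschitz graph over $|A|\le m^2/2$, and it depends continuously on $m$. Follow the orbit through the point over $A=m^2/2$. It decays exponentially as $\xi\to-\infty$.

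While $p\le m/2\beta$, we have $\rho=0$, and $B$ is damped at a rate $\gtrsim m$. Integrating (A.1) from $-\infty$ gives $|B|\lesssim m^s$.

As long as $|B|\le m^{s-1}$ and $|A|\ge m^2/2$, we have $\dot p=p(m-p+O(m^2))$. So $p$ increases, and it takes a $\xi$-interval of length $O(1/m)$ to pass from $m/2\beta$ to $(1-\vartheta)m$. Call the arrival point $\xi_1$. Gronwall's inequality gives $|B|\lesssim m^s$ up to $p=(1-3\vartheta)m$, and $|B|\lesssim m^{s-1/2}$ up to $\xi_1$. These bounds justify the assumption on $B$.

**Crossing the support of $\rho$.** Put $w=B/A$. For $1-3\vartheta\le p/m\le1-\vartheta$, we have $\dot p=pG(p,0)+O(m^{s+1})$ and $|w|\lesssim m^{s-1}$. Hence (A.1) and the definition of $w_*$ give
$$\frac{d}{d\xi}\frac{w}{w_*(p)}=m^s\chi(p/m)+O(m^{s+1/2}).$$
At the start of this interval, $w=O(m^{s-1/2})$. Integration gives
$$w(\xi_1)=\kappa_0m^{s-1}\big(1+O(m^{1/2})\big),\qquad \kappa_0=\int\frac{\chi(P)}{P(1-P)}\,dP>0. \tag{A.2}$$

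**Reaching $|A|=|B|$.** Put $S=r/m$, and continue from $\xi_1$ for as long as
$$|1-S|\le\tfrac32\vartheta,\qquad \tfrac12\kappa_0m^{s-1}\le|w|\le1. \tag{A.3}$$
In this region $|A|\asymp\sqrt m$ and $|B|\gtrsim m^{s-1/2}$. Also, $\rho(p)\ne0$ forces $q\ge\vartheta m/2$. Every term in (A.1) other than the normal-form terms is therefore $O(m^{3/2})$ relative to the corresponding amplitude. With $y=(p-q)/r\ge0$, we obtain
$$\frac d{d\xi}\log|w|^2=m\big((1+\beta)S-2+O(m^{1/2})\big),$$
$$\dot S=m\big(yS(1-S)+O(m^{1/2})\big),$$
$$\frac d{d\xi}\arg w=-2\operatorname{Im}\Xi(0,0)+O(m).$$

By the choice of $\vartheta$, $\log|w|$ increases at a rate $\asymp m$. While $|w|\le1/2$, we have $y\ge3/5$, so the bound $|1-S|\le\frac54\vartheta$, which holds at $\xi_1$, persists. After that, only an interval of length $O(1/m)$ remains before $|w|=1$. On it, $|1-S|$ grows by at most $O(m^{1/2})$.

Thus (A.3) holds until the orbit crosses $|w|=1$ transversally, at a point $\xi_2$. By (A.2),
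$$\xi_2-\xi_1\asymp m^{-1}\log(1/m).$$
Let $\theta(m)$ be the value of $\arg w$ at $\xi_2$, continued from its value near zero at $\xi_1$. Both crossings are transversal, so $\theta$ is continuous in $m$, and
$$|\theta(m)|\asymp m^{-1}\log(1/m). \tag{A.4}$$

**Conclusion.** Take $m_0$ small. Choose $m_1\in(0,m_0)$ so that the lower bound in (A.4) at $m_1$ exceeds the upper bound at $m_0$ by more than $2\pi$. Then $\theta(m)\in2\pi\mathbb Z$ for some $m\in[m_1,m_0]$, and at this value $A(\xi_2)=B(\xi_2)$. By reversibility, the orbit is homoclinic to the origin. It gives an even, exponentially localised breather of amplitude $O(\sqrt m)$.

Finally, multiply $g_*$ by a function of $m$ that equals one on $[m_1,m_0]$, is supported in $[m_1/2,2m_0]$, and has $j$th derivative $O(m^{-j})$. Extend the product independently of the other parameters, and call it $g_0$. Then $g_0\in\mathcal F$, and
$$\|g_0\|_{C^j}\lesssim m_0^{s-2j}\qquad(2j<s).$$
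For small $m_0$, the argument above shows that $g_0+g_1\in\mathcal O_h$ whenever $\|g_1\|_{C^2}<m_1^{s+1}$. So $g_0$ is an interior point of $\mathcal O_h$.

Given $j$, choosing $s>2j$ and then letting $m_0\to0$ makes $g_0$ arbitrarily small in $C^j$. This completes the proof of Theorem 2. ∎
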